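# On the classification of integrable (2+1)-dimensional hydrodynamic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study (2+1)-dimensional hydrodynamic chains of shift one that are integrable by hydrodynamic reductions. Every such chain that is not linear carries a canonical field of planes. We list all chains for which this field is not involutive. We also prove that the integrable chains with commuting matrices are exactly the lifts of integrable (1+1)-dimensional chains by a conservation law. Both results give counterexamples to a conjecture of Odesskii and Sokolov.

## 1. Introduction

This paper deals with infinite quasilinear systems
$$u_t=A(u)u_x+B(u)u_y,\qquad u=(u_1,u_2,\dots)^T,\tag{1}$$
whose $n$-th equation involves only $u_1,\dots,u_{n+1}$, with $(A_{n,n+1},B_{n,n+1})\neq(0,0)$. We call them *chains*. Equivalent chains differ by a triangular change $u_n\to\Psi_n(u_1,\dots,u_n)$ and a linear change of $t,x,y$ preserving the planes $t=\mathrm{const}$. Integrability refers to the method of hydrodynamic reductions [3, 4, 5].

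Odesskii and Sokolov [1] classified the integrable chains with $B=0$ through their Gibbons–Tsarev systems (GT-systems). They also found the integrable chain
$$u_{n,t}=e^{u_2+u_1}(u_{n+1}-u_n)_x+e^{u_2-u_1}(u_{n+1}+u_n)_y.\tag{2}$$
They conjectured that all integrable chains (1) are degenerations of (2), see also [2, Conjecture 2], and left the classification open.

For a covector $k=\lambda\,dt+\kappa\,dx+\mu\,dy$, let $\xi(k)$ be the solution of $(\lambda-\kappa A-\mu B)\xi=0$ with first component 1. A point $O(u)$ of the projective plane of covectors is a *vertex* if the vectors $\xi(k)$ span at most three dimensions when $k$ runs over a general line through $O$.

**Theorem 1.** An integrable chain that is not equivalent to a chain with constant coefficients has exactly one vertex. After a linear change of $x,y$, the plane annihilated by the vertex is spanned by
$$X=\partial_x+\beta(u_1,u_2)\partial_y,\qquad T=\partial_t-\alpha(u_1,u_2)\partial_y,$$
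and the GT-system has the form (11) below.

An integrable chain with a vertex is called *foliated* if it implies $[T,X]=0$, and *contact* otherwise. Contact chains are of two types, which we write with a generating function $U(\zeta)$.

**Type M.** Let $v=u_1$, $L=E-vJ$, and
$$LU=\varepsilon v_x-U\,Jv,\tag{3}$$
with the following data.

| | $E$ | $J$ | $U$ | $\varepsilon$ |
|---|---|---|---|---|
| M1 | $\partial_t-\zeta\partial_x$ | $\partial_y$ | $-\sum_{n\ge1}u_n\zeta^{-n}$ | $1$ |
| M2 | $\partial_t-\zeta\partial_x$ | $\zeta\partial_y$ | $-\sum_{n\ge1}u_n\zeta^{-n}$ | $1$ |
| M3 | $\partial_t-\zeta\partial_x$ | $\partial_x+\zeta\partial_y$ | $-\sum_{n\ge1}u_n\zeta^{-n}$ | $1$ |
| M4 | $\partial_y-\zeta\partial_x$ | $\partial_t$ | $1+\sum_{n\ge2}u_n\zeta^{1-n}$ | $0$ or $\zeta^{-m}$, $m\ge0$ |

For instance, M3 reads
$$u_{n,t}=u_{n+1,x}+u_1u_{n,x}-u_nu_{1,x}+u_1u_{n+1,y}-u_{n+1}u_{1,y}.$$
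Each of these chains may be supplemented by one equation
$$L(\zeta_0)u_0=Zv-u_0\,J(\zeta_0)v.\tag{4}$$
Here $\zeta_0\in\mathbb C$ and $Z$ is a constant vector field, not proportional to $\partial_t$ if $J(\zeta_0)=0$. After a change of the pair $(u_0,u_1)$, equation (4) becomes the first equation of a chain.

**Type H.** Let $a=u_1$, $c=u_2$, $U=\sum_{n\ge3}u_n\zeta^{2-n}$, and let $\partial$ be $\partial_x$ or $\partial_y$. The chain is
$$a_t=\partial c,\qquad LU=c_t-2U\partial c+U^2\partial a,\qquad L=\partial_y+a\partial_t-c\,\partial-\zeta\partial_x.\tag{5}$$

**Theorem 2.** The systems (3), (3)–(4) and (5) are integrable contact chains. Every integrable contact chain can be brought to one of them by a linear change of $t,x,y$, a change of the first two fields, and a triangular change of the others.

**Theorem 3.** Let $AB=BA$. After a linear change of $x,y$, the chain (1) reads $Tu=A\,Xu$, with $X,T$ as in Theorem 1. It is integrable if and only if the chain $u_t=Au_x$ is integrable and has the conservation law $\beta_t+\alpha_x=0$.

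**Example 1.** The Benney chain and its conservation law $u_{1,t}=u_{2,x}$ give
$$Tu_n=Xu_{n+1}+(n-1)u_{n-1}Xu_1,\qquad X=\partial_x+u_1\partial_y,\quad T=\partial_t+u_2\partial_y.\tag{6}$$
Neither (6) nor any contact chain is a degeneration of (2); see Section 7. $\square$

We do not list the foliated chains with $AB\ne BA$. Example 2 shows that they involve infinitely many essential constants.

The Lax operators in Theorem 2 are known. Those of type M belong to the families studied in [4, 6], and those of type H come from the heavenly equations [12]. The chain M4 with $\varepsilon=0$ is the chain of Pavlov and Stoilov [7], with $t$ and $y$ interchanged. The substitution $\partial_x\to X$, $\partial_t\to T$ is the deformation of Lou, Hao and Jia [8], which preserves Lax integrability by [9]. The main new assertions are Theorem 1 and the completeness statements in Theorems 2 and 3.

Section 2 fixes the definitions. Theorem 1 is proved in Sections 3 and 4, Theorem 2 in Sections 4–6, and Theorem 3 in Section 7.

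## 2. Chains and hydrodynamic reductions

All functions are complex analytic, and all statements are local near a generic point. Linear spans are taken over functions of $u$. A prime means that $k$ is replaced by $k'$; it never denotes a derivative.

Put $\Omega(k)=\lambda-\kappa A-\mu B$ and $\ell_n=\kappa A_{n,n+1}+\mu B_{n,n+1}$. The components of $\xi$ are
$$g_n=\frac{F_n}{\ell_1\cdots\ell_{n-1}},$$
where $F_n$ is a form of degree $n-1$ in $k$, monic in $\lambda$. Let $W_n=\operatorname{span}(g_1,\dots,g_n)$ and $W=\bigcup W_n$. Each $g\in W$ is the value on $\xi$ of a unique 1-form $\varpi_g$.

The *symbol* of a function $\psi(u)$ is $\delta\psi$, where $\delta=\sum g_n\,\partial/\partial u_n$. Since $g_n$ has degree $n-1$ in $\lambda$, the function $\psi$ depends only on $u_1,\dots,u_n$ exactly when $\delta\psi\in W_n$. For the same reason, every linear relation among the $g_n$ with coefficients linear in $k$ is a combination of rows of $\Omega$. Thus a chain is determined by the symbols of its fields.

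In a hydrodynamic reduction $u=u(r^1,r^2,r^3)$, where $dr^i$ is proportional to a covector $k_i(r)$. The resulting diagonal flows commute when $\partial_jk_i$ lies in the span of $k_i$ and $k_j$.

**Definition.** A chain is *integrable* if there are functions $b(k,k',u)$ and $h(k,k',u)=h(k',k,u)$ for which the GT-system
$$\partial_jk_i=b(k_i,k_j)\,w_jk_j\pmod{k_i},\qquad \partial_jw_i=h(k_i,k_j)\,w_iw_j,\qquad \partial_iu=\xi(k_i)\,w_i\tag{7}$$
is compatible for $i\ne j\in\{1,2,3\}$.

Here $b$ is homogeneous of degrees $1,-1$ in $k,k'$, and $h$ of degrees $0,0$. This is the definition of [1, Section 6], with the characteristic speeds used as the unknowns.

Let $D'=\delta'+b(k,k')\partial_{k'}$ act on functions of $k$ and $u$, where $\partial_{k'}$ is the derivative in the direction $k'$. Let $D$ be the same operator with $k$ and $k'$ interchanged. Compatibility of the equations for $u$ means that
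$$D'g+hg-Dg'-hg'=d\varpi_g(\xi',\xi),\qquad g\in W.\tag{8}$$
The right side lies in $W\wedge W$. It vanishes exactly when $g$ is a symbol.

## 3. The vertex

Let $O_t$ be the point $\kappa=\mu=0$, through which all the lines $\ell_n=0$ pass. Put $\Pi=\ell_1\ell_2\ell_3$, and let $S$ be the finite set $F_4=\Pi=0$. Note that $O_t\notin S$.

**Lemma 1.** There is at most one vertex $O$, and it lies in $S$. If it exists, all but at most two of the lines $\ell_n$ coincide with the line $\ell=OO_t$.

*Proof.* On a line different from all the $\ell_n$, the space $W_n$ restricts to a complete linear system. This follows by induction, since $g_{n+1}$ has at most one more pole than the elements of $W_n$. On a line avoiding $S$ the function $g_4$ has three poles, so $O\in S$.

On a general line through $O$, each $\ell_j$ that misses $O$ gives a pole of $g_n$ for all $n>j$. Hence there are at most two such $\ell_j$. After multiplication by them, the $g_n$ become polynomials on the affine plane $\ell=1$. Their degrees are unbounded, but they have degree at most 2 in the direction $O$. Two such directions would bound the degree. $\square$

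From now on the chain is integrable.

**Lemma 2.** The functions $b,h$ are rational in $k,k'$. The only possible pole of $\Pi'b$ and of $\Pi'(h-D'\log\Pi)$ is the divisor $\det(k,k',O)=0$; there is no pole if there is no vertex. Both $b$ and $h$ are bounded as $\lambda\to\infty$ and as $\lambda'\to\infty$.

*Proof.* Put $F=\Pi\,(g_1,\dots,g_4)$ and multiply (8) for $g_1,\dots,g_4$ by $\Pi\Pi'$. We obtain a polynomial linear system, in which the two functions of the lemma and their transposes multiply the vectors $\partial_{k'}F,\ F,\ \partial_kF',\ F'$. On a line avoiding $S$ the components of $F$ form a basis of binary cubics. The four vectors are therefore independent for any two distinct points of that line.

So poles can occur only on the divisors $\det(k,k',P)=0$ with $P\in S$. If $P$ is not a vertex, then $W$ restricts to a complete system of degree at least 3 on a general line through $P$. Using more components of (8), we see that this divisor is not a pole.

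Suppose that $b=c_1\lambda^m+\dots$ and $h=c_2\lambda^m+\dots$ with $m\ge1$. For all large $n$, the coefficient of $\lambda^{m+n-1}$ in (8) for $g_n$ gives $c_2=c_1\sum_{j<n}\ell_j'/\ell_j$. Hence $c_1=c_2=0$. Equation (8) for $g_2$ now shows that $b(k',k)$ is also bounded as $\lambda\to\infty$. $\square$

**Lemma 3.** There is an $n\ge4$ with the following property. If $P$ is not a vertex and $k$ is generic, then for $k'$ near $P$ the functions $b(k,k')$ and $h(k,k')$ are linear combinations of $g_1',\dots,g_n'$ with coefficients regular at $P$.

*Proof.* Since $S$ is finite, we can choose $n$ so that $W_n$ has dimension at least 4 on a general line through any point other than the vertex. Truncate $\xi$ to $n$ components and $\Omega$ to an $(n-1)\times n$ matrix. Apply $\Omega(k')$ to (8) and use $\Omega(k')\xi'=0$:
$$b\,\Omega(k')\partial_{k'}\xi+h\,\Omega(k')\xi=-\Omega(k')\delta'\xi-\big((\delta\Omega)(k')+b(k',k)\Omega(k)\big)\xi'.\tag{9}$$
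By Lemma 2, $b(k',k)$ is regular at $k'=P$. So the right side is a combination of the required kind.

It remains to show that $\Omega(P)\partial_P\xi$ and $\Omega(P)\xi$ are independent for generic $k$. If they are not, then $\Omega(P)\xi(k+\tau P)$ stays in a fixed one-dimensional space as $\tau$ varies. Now
$$\Omega(k)\xi(k+\tau P)=-\tau\,\Omega(P)\xi(k+\tau P),$$
and $\ker\Omega(k)$ is one-dimensional. So $\xi(k+\tau P)$ spans at most two dimensions, contrary to the choice of $n$. $\square$

**Proposition 1.** An integrable chain without a vertex is equivalent to a chain with constant coefficients.

*Proof.* Take $n$ from Lemma 3 and put $\Pi_n=\ell_1\cdots\ell_{n-1}$. Up to sign, the forms $\Pi_ng_j$, $j\le n$, are the maximal minors of the truncated $\Omega$. They have degree $n-1$ and no common factor. By the Hilbert–Burch theorem [11, Theorem 20.15], the ideal $\mathfrak a$ that they generate has projective dimension one, and hence is saturated. Thus a form belongs to $\mathfrak a$ if it does so locally on $\mathbb P^2$.

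By Lemmas 2 and 3, $\Pi_n'b$ is a form of degree $n-2$ in $k'$ that belongs to $\mathfrak a$. Therefore $b=0$. Similarly $\Pi_n'h\in\mathfrak a$, so $h(k,\cdot)\in W_n$. Being bounded in $\lambda'$ and symmetric, $h$ depends only on $u$. Compatibility of the equations for $w_i$ gives $\delta h=\delta'h$. So $h=h(u_1)$, and a change of $u_1$ makes $h=0$.

Now (8) says that the vector fields $\xi(k)$ commute. They span the tangent space of each truncation $(u_1,\dots,u_m)$, compatibly with the projections. Hence they are constant in suitable triangular coordinates. $\square$

## 4. Canonical form of the GT-system

Let $O$ be the vertex. Choose $x,y$ so that $\ell=\kappa+\beta\mu$, and write $O=(\alpha:-\beta:1)$. Define $X,T$ as in Theorem 1. Normalize $k(X)=1$ and put $p=k(T)$, $q=\mu$. The lines through $O$ are $\ell$ and the lines $p=\mathrm{const}$.

From now on $\delta'$ acts at fixed $p,q$. Then $D'=\delta'+f\partial_p+Q\partial_q$, where
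$$f=b\,(p'-p)-q(\delta'\alpha+p\,\delta'\beta),\qquad Q=b\,(q'-q)-q^2\delta'\beta.\tag{10}$$

**Proposition 2.** The function $f$ does not depend on $q$, and $\alpha,\beta$ depend only on $u_1,u_2$. With $\theta=\delta\alpha+p\,\delta\beta$, we have
$$\begin{gathered}\partial_jp_i=f(p_i,k_j)\,w_j,\qquad \partial_jq_i=Q(k_i,k_j)\,w_j,\\ Q=\frac{(q'-q)f+qq'(\delta'\alpha+p\,\delta'\beta)-q^2\theta'}{p'-p}.\end{gathered}\tag{11}$$
Moreover $f=O(p)$ as $p\to\infty$, and its only possible finite pole in $p$ is $p'$.

*Proof.* By Lemma 2, $f$ is polynomial in $q$. Suppose its degree is $m\ge1$. Then $Q$ has degree at most $m+1$.

Since $O$ is a vertex, the degree in $q$ takes at most three values on $W$. Let $e$ be the largest value for which the leading coefficients span an infinite-dimensional space. Put $\mathcal L=f\partial_p+Q\partial_q+h$. Then
$$\mathcal L\big(\gamma(p)q^e+\dots\big)=(\mathcal L_0\gamma)\,q^{e+m_1}+\dots,$$
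where $m_1\ge m$ and $\mathcal L_0$ is a nonzero ordinary differential operator of order at most one.

By (8), $\mathcal L$ maps the elements of $W$ of degree at most $e$ into the sum of three spaces: the functions of degree at most $e$, the space $W$, and the span of $h$ and $b(k',k)\{1,p,q\}$. This sum is finite-dimensional modulo the first space. So $\mathcal L_0$ has an infinite-dimensional kernel, which is impossible.

Formula (11) now follows from (10). The function $b_q=(\delta'\alpha+p\,\delta'\beta)/(p'-p)$ is bounded in $\lambda'$, so $\delta\alpha,\delta\beta\in W_2$. The last assertion follows from Lemma 2. $\square$

This proves Theorem 1. Since $[T,X]=(T\beta+X\alpha)\partial_y$, the chain is foliated exactly when $\theta=0$. **Until the end of Section 6 we assume $\theta\ne0$.** Put $\varphi(k)=-f(p,k)/\theta(k)$, which is well defined by the next lemma.

**Lemma 4.** The function $f$ is affine in $p$, and
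$$h=q'\delta'\beta-\theta'\,\frac{q'+\varphi'-q-\varphi}{p'-p}-D'\log\theta.\tag{12}$$
One of the following holds.

* Type M ($d=1$): $\varphi=\varphi(p,u)=O(p)$, and
$$\delta'\varphi+f\varphi_p=Q|_{q=\varphi}.\tag{13}$$
* Type H ($d=2$): $\varphi=q$.

In both cases $g/\theta$ is a polynomial in $q$ of degree at most $d$, for every $g\in W$.

*Proof.* Compatibility of the equations for $k_1=(p,q)$ means that the operators
$$\partial_j+w_j\big(f(p,k_j)\partial_p+Q(k,k_j)\partial_q\big),\qquad j=2,3,$$
commute. Write $Q=Q_0+Q_1q+Q_2q^2$, and take the coefficient of $q^2\partial_q$ in the commutator. If $f(p,k_2)$ had a pole of order $m\ge1$ at $p=p_2$, then the term $Q_1(p,k_2)Q_2(p,k_3)$ would have a pole of order $m+1$. All the other terms have poles of order at most $m$. So $f$ has no finite pole and is affine in $p$.

At $p=p'$ we have $(p'-p)Q=\theta'(q'-q)(q-\varphi')$. Take the residue of the commutator at $p=p_2$, and rename $k_2,k_3$ as $k,k'$. With $\rho(s)=\theta(q-s)(s-\varphi)$ and $Q$ evaluated at $(p,s)$, it reads
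$$D'\rho+h\rho=(f_p+Q_s)\rho-Q\rho_s.$$
The coefficient of $s^2$ gives (12). Setting $s=\varphi$ gives either $\varphi=q$ or $D'\varphi=Q(p,\varphi;k')$.

In the second case, the residue at $p=p'$ is
$$\varphi_q\,(q'-q)(q-\varphi')=(q'-\varphi)(\varphi-\varphi').$$
Dividing by $q'-q$ and letting $q'\to q$ gives $\varphi_q=0$. The bound $\varphi=O(p)$ follows from (12) and Lemma 2.

Finally, put $\gamma=g/\theta$. By (12), the polar part of (8) at $p=p'$ gives
$$(q-\varphi)\gamma_q-\gamma=(q'-\varphi)\gamma'_{q'}-\gamma'\quad\text{(M)},\qquad 2(\gamma'-\gamma)=(q'-q)(\gamma_q+\gamma'_{q'})\quad\text{(H)}.$$
These imply $\gamma_{qq}=0$ and $\gamma_{qqq}=0$, respectively. $\square$

Let $O_*$ be the point $\ell_1=F_2=0$. If $\ell_1=\ell$, put $\chi=1$. Otherwise $O_*=(p_*,q_*)$ is a finite point, and we put $\chi=p-p_*$.

**Lemma 5.** We have $O_*\ne O$. The coefficients $\alpha,\beta$ are functions of a single function $v(u_1,u_2)$, whose symbol is proportional to $\chi/\ell_1$.

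*Proof.* If $O_*=O$, then $W_2=\operatorname{span}(1,p)$ and $\theta=\theta(p)$. Equation (8) for $g=p$ says that $f(p,k')-f(p',k)+h\,(p-p')$ vanishes at $p=p'$. By (12) its value there is $\theta\,(q'-q)$, a contradiction.

By Lemma 4, $\ell_1\theta$ divides both $\ell_1$ and $F_2$ in $\mathbb C(p)[q]$, so it does not depend on $q$. Then neither do the affine functions $\ell_1\delta\alpha$ and $\ell_1\delta\beta$. Their zero lines pass through $O_*$, so both are multiples of $\chi$. $\square$

We now renormalize (7) by taking $w_i=\partial_iv$. This divides all elements of $W$ by $\delta v$. Formulas (8)–(13) and Lemma 3 keep their form, and now
$$\delta v=1,\qquad \theta=\delta'\alpha+p\,\delta'\beta=N(p):=\alpha_v+p\beta_v.$$
The new $g_n$ is proportional to $F_n/(\chi\ell_2\cdots\ell_{n-1})$ and is polynomial in $q$. Hence $\ell_n=\ell$ for all $n\ge2$.

So $V_n=\chi W_n$ consists of polynomials in $p,q$ of degree at most $d$ in $q$. We have $V_2=\operatorname{span}(\chi,z)$, where $z=F_2$ if $\chi=1$ and $z=q-q_*$ otherwise. In both cases $z_q\neq0$. If $\chi\ne1$, all elements of $V=\bigcup V_n$ vanish at $O_*$.

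## 5. The formal curve of a contact chain

We show that $W$ singles out a formal curve which is invariant under $D'$. In this section $\deg$ is the total degree of a rational function of $p,q$.

**Lemma 6.** The function $\chi'f(p,k')$ is affine in $k'$. For $n\ge3$, the leading homogeneous part of any element of $V_n\setminus V_{n-1}$ has degree exactly $d$ in $q$.

*Proof.* By (11) and (12), $\deg f\le 1$, $\deg Q\le1$ and $\deg h\le0$. Consider (8) for $g=z/\chi$. All its terms have degree at most $1-\deg\chi$, except possibly
$$b(k',k)\big((p-p')g'_{p'}+(q-q')g'_{q'}\big).$$
Hence $\deg b(k',k)\le-\deg\chi$. By Lemmas 2 and 4, $\chi'f$ is polynomial in $k'$, and this bound shows that it is affine.

For $n\ge3$ we have $\deg g_n\ge2-\deg\chi$. So the leading part $\bar g$ of $g_n$ satisfies
$$\delta'\bar g+c_1p\bar g_p+c_2q\bar g_q+c_3\bar g+\frac{N'q}{p}\,(q\bar g_q-d\,\bar g)=0,$$
with $c_1,c_2,c_3$ independent of $k$. Only the last term can raise the degree in $q$. Hence this degree equals $d$. $\square$

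Let $\mathcal Q=V_2+pV_2+qV_2$. The $n$-th row of the chain gives $F_{n+1}=pF_n+R+q\tilde R$ with $R,\tilde R\in V_n$. Here $\tilde R$ has degree less than $d$ in $q$, so $\tilde R\in V_2$ by Lemma 6. By induction we can choose generators $P_n$ of $V_n/V_{n-1}$, for $n\ge3$, such that
$$P_3=F_3\in\mathcal Q,\qquad P_{n+1}=pP_n+r_n,\quad r_n\in\mathcal Q.$$
Put $\Phi=P_3+\sum_{m\ge3}r_mp^{2-m}$. Then
$$P_n=p^{n-3}\Phi-\sum_{m\ge n}r_m\,p^{n-1-m}.\tag{14}$$
The series $\Phi$ is a polynomial of degree $d$ in $q$. Its roots are Puiseux series $G=G_{-1}p+o(p)$. Here $G_{-1}\ne0$, because $F_3$ is monic in $\lambda$.

**Lemma 7.** The polynomial $\Phi$ has only one root $G$, which is a Laurent series in $1/p$. It satisfies
$$\delta'G+fG_p=Q|_{q=G}.\tag{15}$$
All elements of $W$ are bounded on the curve $q=G(p)$. The function $f(p,k')$ is bounded as $k'$ tends to infinity along this curve.

*Proof.* Let $G$ be a root of multiplicity $\nu$. By (14), the restrictions of $\partial_q^iP_n$ to $q=G$ are $O(p)$ for $i<\nu$, whereas the order of $\partial_q^\nu P_n$ grows with $n$. Apply $\partial_q^{\nu-1}$ to (8) for $g=P_n/\chi$, and set $q=G$. The order of every term is bounded independently of $n$, except for $(Q-\delta'G-fG_p)\,\partial_q^\nu g$. This proves (15).

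In type H we have $f(p',k')=-q'N'$. With Lemma 6, this gives $\deg(\chi N)\le1$ and
$$\chi'f=-q'\chi N+\sigma\,(p-p'),\qquad \sigma=\sigma(u).\tag{16}$$
Let $\Delta$ be the difference of the two roots. By (15) and (11), $\chi'\delta'\Delta$ is affine in $q'$, and the coefficient of $q'$ is
$$\Delta N\,\frac{\chi'+\chi}{p'-p}+\chi N\Delta_p.$$
The coefficients of the series $\delta'\Delta$ are symbols, so they lie in $W_2$ by Lemma 6. The displayed expression is therefore independent of $p'$, which forces $\Delta=0$. Thus $G$ is the only root in both types, and so it is a Laurent series.

If $\chi=1$, the leading part of $P_3$ is divisible by that of $z$, so $z$ is bounded on the curve. In either case the elements of $V_2$ are $O(\chi)$ on the curve, and the $r_m$ are $O(p\chi)$. By (14), all of $W$ is bounded.

The curve ends at a point of $\ell$ other than $O$. Lemma 3 at this point shows that $p'b$ is bounded on it. By (10), so is $f$. $\square$

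**Proposition 3.** In type M,
$$b=\frac{N(p)\,(q-\varphi(p))}{p'-p},$$
and the curve $q=\varphi(p)$ in $\mathbb P^2$ does not depend on $u$.

In type H we may take $\beta=0$ and $\alpha=v$. Then
$$b=-\frac{q'-q}{p'-p}+G_{-1}\quad(\chi=1),\qquad b=\frac{z\chi'-z'\chi}{\chi'(p'-p)}\quad(\chi\ne1).$$

In both types, if $\chi\ne1$, then $D'\chi$ and $D'z$ vanish at $O_*$. In particular, $O_*$ is constant whenever $b(O_*,k')\equiv0$.

*Proof.* If $\chi\neq1$, Lemma 3 shows that $\chi'b$ and $\chi'h$ vanish at $k'=O_*$.

*Type M.* Both $\delta'\varphi$ and $f$ are affine in $q'$. The coefficient of $q'^2$ in (13) therefore shows that $f$ does not depend on $q'$. So $\chi'f$ is an affine function of $p'$. If $\chi=1$, it is bounded by Lemma 7. If $\chi\ne1$, it vanishes at $p'=p_*$. In either case $f$ is independent of $k'$, and so $f=-\varphi N$. Equation (13) says that the curve $q=\varphi$ is invariant under $D'$. Since $b$ vanishes on this curve, it does not move with $u$.

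*Type H.* If $\chi=1$, boundedness of (16) along $q'=G(p')$ gives $\sigma=-G_{-1}N(p)$. If $\chi\ne1$, we already have $\deg N=0$. So $\beta$ is constant in both cases, and we normalize $N=1$. For $\chi\ne1$, the vanishing of $\chi'b$ at $O_*$ gives $\sigma=q_*$. The formulas for $b$ follow from (10) and (16).

*The point $O_*$.* By (12), $h-d\,N'q/(p'-p)$ does not depend on $q$. Since $h$ is symmetric, $\chi h$ vanishes at $k=O_*$. So $h$ is regular there. Multiply (8) for $g=z/\chi$ by $\chi$. It shows that $D'z-zD'\chi/\chi$ is regular and vanishes at $O_*$. As $D'\chi$ does not depend on $q$, the claim follows. $\square$

## 6. Normal forms of contact chains

### 6.1. Integrability of the listed chains

Put $X=-\partial L/\partial\zeta$, and define $\zeta(k)$ by $k(L(\zeta))=0$. Then $k(L(\zeta))=(\zeta(k)-\zeta)\,k(X)$ for every $\zeta$. We encode $k_i$ and $w_i$ by a covector $K_i$, and put $\zeta_i=\zeta(K_i)$.

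*Type M.* With $J_i=J(\zeta_i)$, consider the system
$$\partial_j\zeta_i=0,\qquad \partial_jK_i=\frac{K_i(J_i)K_j-K_j(J_i)K_i}{\zeta_j-\zeta_i},\qquad \partial_iv=K_i(X).\tag{17}$$
The covectors $\Gamma_j=K_j/(\zeta_j-\zeta)$ satisfy
$$\partial_i\Gamma_j-\partial_j\Gamma_i+\Gamma_i(J)\Gamma_j-\Gamma_j(J)\Gamma_i=0.$$
Indeed, the left side vanishes at $\zeta=\infty$, and its residues vanish by (17). Consequently, for any constant vector $Z$, the equations
$$\partial_jU=\Gamma_j(Z)-U\,\Gamma_j(J)\tag{18}$$
are compatible.

The equation for $v$ is (18) with $Z=E$. The quantity $K_i(J_i)$ does not depend on $r^j$, and the components of $K_i/K_i(J_i)$ satisfy (18) at $\zeta=\zeta_i$. Hence (17) is compatible and preserves the constraint $K_i(L(\zeta_i))=0$.

If $dr^j$ is proportional to $K_j$, then (18) gives $LU=Zv-U\,Jv$. This yields (3) for $Z=\varepsilon\partial_x$, and (4) for $\zeta=\zeta_0$. For these chains
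$$b=\frac{k(J(\zeta))}{\zeta'-\zeta},\qquad \zeta=\zeta(k).$$

*Type H.* Put $\{k,k'\}=k(\partial)k'(\partial_t)-k(\partial_t)k'(\partial)$ and $R_j\Psi=\{\Psi,K_j\}K_j$. Consider the system
$$\partial_j\zeta_i=0,\quad \partial_jK_i=\frac{R_jK_i}{\zeta_j-\zeta_i},\quad \partial_ia=K_i(\partial_x)K_i(\partial),\quad \partial_ic=K_i(\partial_x)K_i(\partial_t).$$
Since $R_j$ preserves the bracket, we obtain the Schlesinger equations $\partial_jR_i=[R_j,R_i]/(\zeta_j-\zeta_i)$. So the connection $\partial_j\Psi=R_j\Psi/(\zeta_j-\zeta)$ is flat, and the equations for $K_i$ are compatible. The equations for $a,c$ are compatible because $\partial_j(K_i\otimes K_i)$ is symmetric in $i,j$.

Direct substitution shows that the connection preserves $\Psi(L)$, and hence the constraints. The ratio $U=\Psi(\partial_t)/\Psi(\partial)$ satisfies
$$\partial_jU=\frac{\big(K_j(\partial_t)-UK_j(\partial)\big)^2}{\zeta_j-\zeta},\tag{19}$$
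which gives (5).

In all these chains the symbols have degree at most 2 on the lines $\zeta=\mathrm{const}$. So the vertex is the common point of these lines. It moves with the fields and differs from $O_*$. By Proposition 2, $\theta=0$ would give $\delta\alpha=-p\,\delta\beta$, so that either $O$ is constant or $W_2=\operatorname{span}(1,p)$ and $O_*=O$. Hence the chains are contact.

### 6.2. Completeness of the list

We first identify $b$ with that of a listed chain, which we call the model. The function $h$ then also agrees with the model, by (12). We use two observations.

(a) Suppose $g\in W$ depends on $u$ only through $v$ and is a symbol in the model. Then it is a symbol for the given chain, because the left sides of (8) coincide.

(b) Once $\zeta$ is defined, $D'\zeta=0$. Restrict a function of $k,u$ to the curve $q=G$ and expand it in $1/\zeta$. By (15), $\delta'$ acts on the coefficients as $D'$ acts on the function.

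*Type M.* By Proposition 3, $b$ is determined by the path of $O$ and the fixed curve $q=\varphi$. Its normalization is fixed by the condition that $D'$ preserves the pencil of lines through $O$. There are three configurations.

1. If $\beta_v=0$, then $O$ moves along the fixed line $\ell$, and $q=\varphi$ is another line. This is the configuration of M1 and M4.
2. If $\beta_v\ne0$ and $N$ divides $f$, the fixed curve is a line through $O_t$. Take it to be $\mu=0$, and put $\beta=v$. Then (12) gives
$$h=\frac{N'q-Nq'}{p'-p}-\frac{\alpha_{vv}}{N}.$$
Symmetry of $h$ forces $\alpha_{vv}=0$. So $O$ moves along a line that misses $O_t$, as in M2.
3. Otherwise $qN+f=0$ is a fixed smooth conic through $O_t$, and $O$ moves on it. Up to a linear change it is the conic $\kappa^2+\lambda\mu=0$ of M3.

Suppose first that $G\neq\varphi$. Let $U$ be the restriction of $k(\partial_x)/k(J(\zeta))$ to the curve $q=G$. By (b),
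$$\delta'U=\frac{k'(\partial_x)-U\,k'(J(\zeta))}{\zeta'-\zeta}.$$

In configurations 2 and 3 we have $U=-v/\zeta+\dots$, because $G_{-1}\ne0$. This gives M2 and M3.

In configuration 1 there are two possibilities. If the two curves end at different points of $\ell$, then $U=U_1/\zeta+\dots$ with $\delta U_1=-1$. A shift of $v$ makes $U_1=-v$, and we obtain M1. If they end at the same point, then $U=s\zeta^m+\dots$ with $m\ge0$ and $\delta s=0$. Rescaling $J$ and $v$ makes $s=1$. Then $\zeta^{-m}U$ is the series of M4 with $\varepsilon=\zeta^{-m}$.

Now let $G=\varphi$, which is possible only in configuration 1. The recursion for $P_n$ shows that $V\subset\mathbb Cz+\chi\,\mathbb C[p,q]$. So $W$ contains a polynomial of each degree, affine in $q$ and bounded on the line $k(J)=0$. These polynomials span the same space as $1$ and $\zeta^nk(J)$, $n\ge0$. By (a), the $\zeta^nk(J)$ are the symbols of the coefficients of $\log U$ in M4 with $\varepsilon=0$.

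If $\chi\ne1$, one more field is needed. By Proposition 3, $\zeta_0=\zeta(O_*)$ is constant.

* Suppose $O_*(J(\zeta_0))\ne0$. Take a constant $Z$ independent of $E(\zeta_0)$ and $J(\zeta_0)$. By Proposition 3, the function $u_0=O_*(Z)/O_*(J(\zeta_0))$ has the symbol prescribed by (4).
* Otherwise $O_*$ is constant. If $J(\zeta_0)\neq0$, then $W_2$ contains $k(J(\zeta_0))/(\zeta-\zeta_0)$. If $J(\zeta_0)=0$, it contains $k(Z)/(\zeta-\zeta_0)$ for a constant $Z$ not proportional to $\partial_t$. By (a) we again obtain (4), with $Z=0$ in the first case.

*Type H.* The leading term of (15) gives $\delta G_{-1}=G_{-1}^2$. Adding a constant multiple of $\partial_y$ to $\partial_t$, we may assume that $G_{-1}=-1/v$. Then $\lambda=p+vq$ is bounded on the curve.

If $\chi=1$, then $W_2=\operatorname{span}(1,\lambda)$ and
$$b=-\frac{\lambda'-\lambda}{v\,(p'-p)}.$$
This is the function $b$ of (5) with $\partial=\partial_x$ and $a=-1/v$. By (a), there is a function $c$ with $\delta c=\lambda\,\delta a$.

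If $\chi\ne1$, then $b(O_*,k')=0$, so $O_*$ is constant. Move it to $\lambda=\mu=0$. Then $W_2=\operatorname{span}(1,q/p)$ and
$$b=\frac{qp'-q'p}{p'(p'-p)}.$$
This is the function $b$ of (5) with $\partial=\partial_y$ and $v=(c-1)/a$. By (a), $q/p$ is the symbol of a function $\log a$.

In both cases let $U$ be the restriction of $k(\partial_t)/k(\partial)$ to the curve. By (b) it satisfies (19). In the second case $U=O(1/\zeta)$. In the first case $U$ is bounded, and its leading coefficient is constant by (19). We remove this constant by adding a multiple of $\partial_x$ to $\partial_t$.

In every case we have found functions with the same symbols as the fields of a listed chain. Comparing degrees, we see that these symbols form a basis of $W$ adapted to the flag $W_2\subset W_3\subset\cdots$. Taking these functions as new fields completes the proof of Theorem 2. $\square$

## 7. Foliated chains

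For $\theta=0$, system (11) becomes
$$\partial_jq_i=a_{ij}(q_j-q_i)-q_iq_j\,\partial_j\beta,\qquad a_{ij}=\frac{\partial_jp_i}{p_j-p_i}.\tag{20}$$

**Proof of Theorem 3.** Choose $x$ so that $A_{n,n+1}\ne0$ for all $n$. For each $p$, the matrix $A$ has a unique normalized eigenvector $\xi(p)$ with eigenvalue $p$. It is also an eigenvector of $B$. The first row shows that the eigenvalue of $B$ is $\alpha+\beta p$, with $\alpha,\beta$ functions of $u_1,u_2$. The components of $\xi(p)$ are independent polynomials, so $B=\alpha+\beta A$. Thus $Tu=AXu$, the vector $\xi$ depends on $k$ only through $p$, and $O_*$ is the vertex.

Suppose the chain is integrable. By Lemma 5, $\theta=0$, which is the conservation law $\beta_t+\alpha_x=0$. Equations (8) for $g_2,g_3,g_4$ determine $f$ and $h$ as functions of $p,p',u$. So the equations for $p_i,w_i,u$ form a compatible GT-system for $u_t=Au_x$. The part of the compatibility conditions of (20) that is linear in the $q_i$ is the semi-Hamiltonian condition. Hence $u_t=Au_x$ is integrable.

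Conversely, suppose that this chain is integrable and has the conservation law. By Tsarev's theory [10], the system
$$\partial_js_i=a_{ij}(s_j-s_i),\qquad \partial_i\gamma=s_i\,\partial_i\beta$$
for a commuting flow and the corresponding flux of $\beta$ is compatible. The ratios $q_i=s_i/\gamma$ satisfy (20), and their initial values are arbitrary. So (20) is compatible and extends the GT-system of $u_t=Au_x$ to a system (7). $\square$

**Remark.** Every solution of such a chain is swept out by surfaces $y=Y(x,t)$ with $Y_x=\beta$, $Y_t=-\alpha$. On each surface it solves $u_t=Au_x$. The chain (2) is of this kind, with $\beta=e^{-2u_1}$ and $\alpha=2e^{u_2-u_1}$.

**Corollary.** The conjecture of [1] is false, even for chains with commuting matrices.

*Proof.* A degeneration is a limit of chains obtained from the given one by changes of variables. For (2), the vector $\xi(k)$ sweeps out a curve. This property survives changes of variables and limits. For a contact chain $\xi(k)$ sweeps out a surface, since otherwise $O_*$ would be a vertex.

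For (2), the function $f$ has no pole at $p=p'$. This property is also invariant under changes of variables. It survives limits, because (8) expresses $f$ through the first three rows of the chain and their first derivatives. For the chain (6) we have $f=1/(p'-p)$, by [3]. $\square$

**Example 2.** Take $X,T$ from (6), and arbitrary constants $c_n$ with $c_1=c_2=0$. The chain
$$Tu_n=Xu_{n+1}+c_nu_{2,y}-c_{n+1}u_{1,y}$$
has $g_n=p^{n-1}+c_nq$. It is integrable and foliated, with $f=h=0$ and $Q=-qq'$. Its matrices commute only when all the $c_n$ vanish.

Triangular transformations preserve the spaces $W_n$, which here depend on $u$ only through $u_1,u_2$. Linear changes of $t,x,y$ form a finite-dimensional group. Hence infinitely many of the $c_n$ are essential, and the foliated chains admit no list of families with finitely many parameters in total. $\square$

## References

1. A. V. Odesskii, V. V. Sokolov, Classification of integrable hydrodynamic chains, arXiv:1001.0020.
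2. A. V. Odesskii, V. V. Sokolov, Integrable (2+1)-dimensional systems of hydrodynamic type, Theor. Math. Phys. 163 (2010), 549–586.
3. J. Gibbons, S. P. Tsarev, Reductions of the Benney equations, Phys. Lett. A 211 (1996), 19–24.
4. E. V. Ferapontov, K. R. Khusnutdinova, Hydrodynamic reductions of multi-dimensional dispersionless PDEs: the test for integrability, J. Math. Phys. 45 (2004), 2365–2377.
5. E. V. Ferapontov, D. G. Marshall, Differential-geometric approach to the integrability of hydrodynamic chains: the Haantjes tensor, arXiv:nlin/0505013.
6. L. Martínez Alonso, A. B. Shabat, Hydrodynamic reductions and solutions of a universal hierarchy, Theor. Math. Phys. 140 (2004), 1073–1085.
7. M. V. Pavlov, N. M. Stoilov, Three dimensional reductions of four-dimensional quasilinear systems, arXiv:1607.08442.
8. S. Y. Lou, X. Hao, M. Jia, Deformation conjecture: deforming lower dimensional integrable systems to higher dimensional ones by using conservation laws, arXiv:2211.06844.
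9. M. Casati, D. Zhang, Multidimensional integrable deformations of integrable PDEs, arXiv:2305.08449.
10. S. P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv. 37 (1991), 397–419.
11. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
12. J. F. Plebański, Some solutions of complex Einstein equations, J. Math. Phys. 16 (1975), 2395–2402.
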